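# Earth Mover's Distance Under Translation on the Line: Approximation in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

## Abstract

The Earth Mover's Distance (EMD) from a pattern $A$ to a larger point set $B$ is the least total length of a matching that assigns a distinct point of $B$ to every point of $A$. To locate the pattern, one minimizes this distance over all translations of $A$. On the line, the minimum can be computed in near-quadratic time, which is optimal under the Orthogonal Vectors Hypothesis. Does approximation help? Bringmann, Staals, Węgrzycki and van Wordragen (SoCG 2024) asked whether even a constant factor is achievable in strongly subquadratic time, and whether a $(1+\varepsilon)$-approximation is achievable in time $\widetilde O(n/\mathrm{poly}(\varepsilon))$.

We answer the strongest of their questions with a randomized $(1+\varepsilon)$-approximation in time $\widetilde O(n/\varepsilon^6)$. A simpler version of the method approximates the Chamfer distance under translation in $\mathbb R^d$ in time $\widetilde O(n/\varepsilon^{d+5})$, where earlier algorithms needed at least quadratic time.

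As in work on Dynamic Time Warping under translation, each approximately known quantity is held constant on dyadic cells of translations, at a resolution of its own. We do this for counts of points in windows, choosing the resolutions at random, and then handle all cells simultaneously by convolution.

## 1 Introduction

Finding a noisy copy of a pattern in a larger data set is a basic task in shape matching and in the analysis of event sequences. Two common measures add up the distances from the pattern points to their partners. They differ in whether a partner may be used twice.

Let $A,B\subset\mathbb R^d$ be nonempty multisets, let $m=|A|$, and let $n=\max\{|A|,|B|\}$. For a translation $\tau$, define
$$\mathrm{EMD}(\tau)=\min_{\varphi:A\to B\text{ injective}}\ \sum_{a\in A}\|a+\tau-\varphi(a)\|,\qquad \mathrm{CD}(\tau)=\sum_{a\in A}\min_{b\in B}\|a+\tau-b\|.$$
The first is the *asymmetric Earth Mover's Distance*, defined when $|A|\le|B|$. The second is the *Chamfer distance*, also called the summed Hausdorff distance. Their minima over $\tau\in\mathbb R^d$ are the respective distances *under translation*.

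If $|A|=|B|$, then EMD under translation on the line is easy: match the points in sorted order and translate by the median difference. For $|A|<|B|$, one must also choose which points of $B$ to use, and there can be $\Theta(n^2)$ disconnected global minima [7].

**Sum-of-distances measures under translation.** Cohen and Guibas [11] introduced EMD under translation. Cabello, Giannopoulos, Knauer and Rote [8] gave a $(1+\varepsilon)$-approximation in the plane in time $\widetilde O(n^4/\varepsilon^4)$. Agarwal et al. [2] reduced the planar problem to $O(n/\varepsilon^2)$ matching computations at fixed translations, which still takes at least quadratic time.

On the line, Bringmann, Staals, Węgrzycki and van Wordragen [7] gave an exact $\widetilde O(mn)$-time algorithm. They also proved that, under the Orthogonal Vectors Hypothesis, no $(1+\varepsilon)$-approximation runs in time $O(n^{2-\gamma}/\varepsilon^{o(1)})$ for any $\gamma>0$. They left four questions open:

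- Is there a constant-factor approximation in strongly subquadratic time? In time $\widetilde O(n)$?
- Is there a $(1+\varepsilon)$-approximation in time $\widetilde O(n^{2-\gamma}/\mathrm{poly}(\varepsilon))$? In time $\widetilde O(n/\mathrm{poly}(\varepsilon))$?

For the Chamfer distance under translation, Agarwal, Har-Peled, Sharir and Wang [1] gave a $(1+\varepsilon)$-approximation in time $\widetilde O(mn)$ for fixed $d$ and $\varepsilon$. The recent algorithms of Halevi, Zhang and Zhang [14] also take at least quadratic time when $m=\Theta(n)$.

Near-linear algorithms are known for approximating the *maximum* distance to a nearest neighbor under translation, and for matching with few mismatches [9, 12, 13]. These do not estimate sums of distances, and they do not enforce injectivity.

### 1.1 Our results

**The Earth Mover's Distance.** Our main result answers all four questions of [7] affirmatively.

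**Theorem 1.** *For $A,B\subset\mathbb R$ with $|A|\le|B|=n$, a randomized algorithm computes, in expected time $\widetilde O(n/\varepsilon^6)$, a translation and an injection whose cost is with high probability at most $(1+\varepsilon)\min_\tau \mathrm{EMD}(\tau)$.*

The running time does not depend on the spread of the points. In view of the lower bound of [7], some polynomial dependence on $1/\varepsilon$ is to be expected. We have not optimized the exponent.

**The Chamfer distance.** Without injectivity, the method works in every fixed dimension.

**Theorem 2.** *For fixed $d$, a randomized algorithm computes, with high probability, a $(1+\varepsilon)$-approximation of the Chamfer distance under translation in $\mathbb R^d$ in expected time $\widetilde O(n/\varepsilon^{d+5})$.*

### 1.2 Technical overview

For comparison, consider the algorithm of Bringmann, Kisfaludi-Bak, Künnemann, Marx and Nusser [6] for Dynamic Time Warping under translation. It rests on two observations.

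1. By Markov's inequality, a good translation nearly aligns many pairs of points. Hence only about $n$ candidate translations matter. (For EMD, this argument appears already in [8, 2].)
2. A distance that is needed only approximately can be held constant on quadtree cells of translations, with larger cells for larger distances. Each distance needs few cells, so a space-filling traversal of the candidates causes few updates.

We use the first observation, and our cells resemble those of the second. However, [6] maintains a weight for each of the $mn$ pairs, so we cannot afford its traversal. Let $\delta$ be a guess for the optimum.

**A near-linear solution for the Chamfer distance.** Up to truncation, $\mathrm{CD}(\tau)$ is the measure of the pairs $(a,t)\in A\times(0,\delta]$ for which $a+\tau$ is farther than $t$ from $B$. Sample $\widetilde O(m/\varepsilon^2)$ such pairs. At a good translation, only $\widetilde O(1/\varepsilon^2)$ of them are far.

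As in the second observation, a pair needs to know only the cell of side about $\varepsilon t$ that contains $\tau$. Its status is then a membership test in a set of near-linear size, indexed by that cell. Hashing and convolution list the few failed tests for all candidates at once.

**What changes for EMD.** With injectivity, cost arises when a window contains more points of $A+\tau$ than of $B$. One surplus point in a long window can displace a long chain of matched points.

We can still express the cost as a number of locally recognizable pairs (Section 4.1), but rounding $\tau$ in proportion to the window length no longer works. Such rounding moves many points across the window's ends, which can hide the one surplus point. On the other hand, storing every possible count at every position takes too much space.

**Choosing cells by level.** We give each *value* of a smoothed count its own random cell width (Section 4.2). Narrow cells are rare, so the total size is near-linear. We prove that, for every window, some value of the count of $A$ has cells narrow enough for a reliable comparison with $B$.

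The comparison detects a surplus that persists when the window slides slightly. An averaging argument shows that these surpluses account for almost all of the cost (Section 4.3).

## 2 Preliminaries & notation

We work on a real RAM with the floor function and random reals. We write $[k]=\{1,\dots,k\}$ and assume $\varepsilon\le1/10$. The notation $\widetilde O$ hides factors polylogarithmic in $n/\varepsilon$, and *with high probability* (w.h.p.) means with probability $1-(n/\varepsilon)^{-c}$ for any desired constant $c$. Throughout, $\ell=\lceil C\log(n/\varepsilon)\rceil$ for a sufficiently large constant $C$. All sets of translations have size polynomial in $n/\varepsilon$.

Let $f$ be either $\mathrm{EMD}$ or $\mathrm{CD}$. In both cases $f$ is $m$-Lipschitz. For one fixed translation, an optimal injection on the line can be found in time $O(n\log n)$ [15]. In $\mathbb R^d$, we can find $(1+\varepsilon)$-approximate nearest neighbors for all points of $A+\tau$ in time $\widetilde O(n/\varepsilon^d)$ [4].

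**Definition 3 (Batch estimator).** Given a set $T$ of translations and $\delta>0$, a *batch estimator* returns for each $\tau\in T$ a number that is w.h.p. within $\varepsilon\delta$ of $\min\{f(\tau),\delta\}$.

An error of $O(\varepsilon\delta)$ suffices, since we may rescale $\varepsilon$. The next two lemmas are proved in Appendix A.

**Lemma 4.** *W.h.p., a solution of cost $(1+O(\varepsilon))\min_\tau f(\tau)$ can be found with $\widetilde O(1)$ evaluations at fixed translations and $\widetilde O(1)$ calls to a batch estimator, each with $|T|=\widetilde O(n/\varepsilon^d)$.*

The second lemma combines standard tools: hashing followed by convolution [9], and isolating a mismatch by subsampling [10]. See [12, 13] for related algorithms.

**Lemma 5 (Listing).** *Let $X$ be a list and $Y,T$ be sets of integer points in a fixed dimension, all of size polynomial in $n/\varepsilon$, and let $K\ge1$. Let $X_\tau$ consist of the entries $x$ of $X$ with $x+\tau\notin Y$. In total time $\widetilde O(K^2(|X|+|Y|+|T|))$, we can w.h.p. list $\min\{K+1,|X_\tau|\}$ distinct entries of $X_\tau$ for every $\tau\in T$.*

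Both estimators sample in the same way. Given a set $\Omega$ of measure between $m\delta$ and $8m\delta$, draw $N=\lceil m\ell/\varepsilon^2\rceil$ independent uniform samples. Give each the weight $\omega=|\Omega|/N$, so that $\delta/\omega=\widetilde O(1/\varepsilon^2)$. Let $\mathrm{est}(S)$ be the total weight of the samples in $S$. Chernoff bounds give the following.

**Observation 6.** *For a fixed $S\subseteq\Omega$, w.h.p. $\mathrm{est}(S)\ge\min\{|S|,\delta\}-\varepsilon\delta$. If $|S|\le\Gamma\delta$ with $\Gamma\ge1$, then w.h.p. $\mathrm{est}(S)\le|S|+\varepsilon\Gamma\delta$.*

## 3 Approximating the Chamfer distance under translation

**Proof of Theorem 2.** We construct a batch estimator. Let $\Omega=A\times(0,\delta]$ and $t_j=(1+\varepsilon)^j\varepsilon\delta/m$. Only $O(\ell/\varepsilon)$ indices $j\ge0$ have $t_j<\delta$. For each of them, let $w_j$ be the largest power of two not exceeding $\varepsilon t_j/\sqrt d$, and construct
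$$Y_j=\{k\in\mathbb Z^d:\operatorname{dist}(w_jk,B)\le t_j\}.$$
This set has size $O(n/\varepsilon^d)$.

A pair $(a,t)$ with $t_j<t\le t_{j+1}$ *fails* at $\tau$ if $k=\lfloor a/w_j\rfloor+\lfloor\tau/w_j\rfloor\notin Y_j$, where floors are taken coordinatewise. Pairs with $t\le t_0$ never fail.

The point $w_jk$ is within $2\varepsilon t_j$ of $a+\tau$. Thus failure implies $\operatorname{dist}(a+\tau,B)>(1-3\varepsilon)t$. Conversely, a pair with $t>t_0$ fails whenever this distance exceeds $(1+2\varepsilon)t$. The set $F$ of failing pairs therefore has measure
$$|F|=(1\pm O(\varepsilon))\sum_{a\in A}\min\{\operatorname{dist}(a+\tau,B),\delta\}\pm\varepsilon\delta .$$
By Observation 6, $\min\{\mathrm{est}(F),\delta\}$ is w.h.p. within $O(\varepsilon\delta)$ of $\min\{\mathrm{CD}(\tau),\delta\}$.

To compute this number, apply Lemma 5 for each $j$ to the points $\lfloor a/w_j\rfloor$ of the samples in class $j$, the set $Y_j$, and the shifts $\lfloor\tau/w_j\rfloor$, with $K=\lceil\delta/\omega\rceil$. If some list has $K+1$ entries, the number is $\delta$. Otherwise we know all failing samples.

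The total time is $\widetilde O(n/\varepsilon^{d+5}+|T|/\varepsilon^5)$, and Lemma 4 finishes the proof. ∎

## 4 Approximating EMD under translation on the line

We now construct a batch estimator for $f=\mathrm{EMD}$. Round $A$, $B$ and $T$ down to multiples of $\delta/\lceil2m/\varepsilon\rceil$. This changes $f$ by at most $\varepsilon\delta$. After rescaling, all coordinates are integers and $\delta=\lceil2m/\varepsilon\rceil$. Set $L=8\delta$. In this section, all intervals consist of integers.

### 4.1 Reduction to counting closed pairs

For a translation $\tau$, define
$$D(x)=|B\cap(-\infty,x+\tau]|-|A\cap(-\infty,x]|,\qquad e_z(x)=\max\{D(x)-D(x+z),0\}.$$
Thus $e_z(x)$ is the surplus of $A$ in the window $(x,x+z]$. Any value of $D$ can be found by two binary searches.

**Definition 7.** Let $x$ and $s\ge1$ be integers. An offset $z\ge0$ is a *drop* of $(x,s)$ if $D(x+z)\le D(x)-s$. Let $\rho(y)$ be the fraction of drops in $\{0,\dots,y-1\}$. The pair is *closed* if $\rho(y)\ge1/2$ for some $y\in[L]$. It is *nearly closed* if $\rho(y)\ge1/2-2\varepsilon$ for some $y\in[L]$. Let $\mu=\mu(\tau)$ be the number of closed pairs.

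**Lemma 8.** *For every $\tau$:*

1. *$\mu\ge\min\{f(\tau),\delta\}$.*
2. *At most $(1+16\varepsilon)f(\tau)$ pairs are nearly closed. In particular, $\mu\le3f(\tau)$.*
3. *$\sum_x e_z(x)\le16\mu$ for every $0\le z\le L$.*

The proof is in Appendix A. It treats EMD as the $L_1$ distance from $D$ to a monotone function. The level-by-level view of matchings on the line goes back to Karp and Li [15]. Threshold decompositions and local majority conditions are also used in estimating distance to monotonicity [3, 5].

Regardless of $\tau$, every nearly closed pair lies in
$$\Omega=\{(x,s):1\le s\le|A\cap(x,x+L]|\}.$$
Let $a_1\le\dots\le a_m$ be the points of $A$. The map sending $(j,u)\in[m]\times[L]$ to $x=a_j-u$ and $s=j-|A\cap(-\infty,x]|$ is a bijection onto $\Omega$. Hence $|\Omega|=8m\delta$, and uniform sampling is easy. The difficulty is to find the closed samples without inspecting every sample for every $\tau$.

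### 4.2 Comparing step functions on dyadic cells

For a power of two $\lambda$, a *block* is an interval $[k\lambda,(k+1)\lambda)$ with $k\in\mathbb Z$. The *size* of a finitely supported function $p:\mathbb Z\to\mathbb Z_{\ge0}$ is
$$\sum_x|p(x+1)-p(x)|+\sum_{\text{blocks }J}\max_Jp.$$
Such functions are represented by their lists of jumps.

The next lemma is our counterpart of the cell partition in [6]. Each of its tests depends on $\tau$ only through one dyadic cell.

**Lemma 9.** *Let $p,q$ have size at most $M$, where $M\ge1$ and $\lambda$ are polynomial in $n/\varepsilon$. In expected time $\widetilde O(M)$ we can compute*

- *sets $Y_w\subset\mathbb Z^2$ for $w=1,2,4,\dots,\lambda$, of total cardinality $\widetilde O(M)$, and*
- *a triple $(c_J,i_J,w_J)$ for every block $J$ on which $p$ is not identically zero,*

*with the following property. Say that $J$ **fails** at $\tau\in\mathbb Z$ if it has a triple with $i_J\ge1$ and*
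$$\big(\lfloor c_J/w_J\rfloor+\lfloor\tau/w_J\rfloor,\ i_J\big)\notin Y_{w_J}.$$
*Then, for all $J$ and $\tau$:*

*(a) If $J$ fails, then $p(c)>q(c+\tau)$ for some $c\in J$.*

*(b) If $p(c)>q(c+\tau)$ for all $c\in J$, then $J$ fails.*

**Proof.** Let $\alpha=8\ln(4M)$. For each level $i\in\{0,\dots,M\}$, draw $\xi_i\in[0,1]$ uniformly and independently. Let $w(i)$ be the smallest power of two $w\ge1$ with $\xi_i\le\alpha w/\lambda$. Then $w(i)\le\lambda$. Define
$$Y_w=\{(k,i): i\ge1,\ w(i)=w,\ q(y)\ge i\text{ for some }y\in[kw,kw+2w-2]\}.$$

*Size of the sets.* Each interval $[kw,kw+2w-2]$ is covered by two aligned cells of width $w$, and a block contains $\lambda/w$ such cells. The maxima of $q$ over these intervals therefore sum to at most $2(\lambda/w)M$. Since $\Pr[w(i)=w]\le\alpha w/\lambda$, we get $\mathbb E|Y_w|\le2\alpha M$.

The sets $\{y:q(y)\ge i\}$ for $i\ge1$ consist of at most $M$ intervals in total. Each interval contributes a run of consecutive values $k$. So one sweep constructs all $Y_w$ in time near-linear in $M+\sum_w|Y_w|$.

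*Choice of the triples.* Fix a block $J$ and a middle point $c_0$ of it. Consider the intervals $[c_0-j,c_0+j]\subseteq J$ for $0\le j\le\lfloor(\lambda-1)/2\rfloor$. The maximum of $p$ on them is nondecreasing in $j$. Let $n_i$ be the number of radii $j$ for which it equals $i$. Then $\sum_in_i\ge\lambda/2$.

If $n_i\ge1$, choose a point $c_i$ with $p(c_i)=i$ in the first interval whose maximum is $i$. Every point within distance $n_i-1$ of $c_i$ lies in the last such interval. Hence it lies in $J$ and has $p$-value at most $i$.

Call level $i$ *usable* if $n_i\ge2w(i)-1$. For $n_i\ge1$, the largest power of two not exceeding $(n_i+1)/2$ is larger than $n_i/4$. So level $i$ is usable with probability at least $\min\{1,\alpha n_i/(4\lambda)\}$. By independence, the probability that no level is usable is at most $e^{-\alpha/8}=1/(4M)$. For a usable level $i$, assign the triple $(c_i,i,w(i))$ to $J$.

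At most $M$ blocks need a triple, and scanning the jumps of $p$ finds all triples in time $\widetilde O(M)$. By a union bound and Markov's inequality, with probability at least $1/2$ all these blocks have a usable level and $\sum_w|Y_w|\le8\alpha M(1+\log_2\lambda)$. We repeat the construction until this happens.

*Correctness.* Let $(c,i,w)$ be the triple of $J$. Put $k=\lfloor c/w\rfloor+\lfloor\tau/w\rfloor$ and $I=[kw,kw+2w-2]$. Then $c+\tau\in I$. All points of $I-\tau$ are within $2w-2\le n_i-1$ of $c$, so $I-\tau\subseteq J$ and $p\le i$ on $I-\tau$.

If $J$ fails, then $q(c+\tau)<i=p(c)$, which proves (a). Under the hypothesis of (b), $p$ is positive on $J$, so $J$ has a triple and $i\ge1$. Moreover $q(y)<p(y-\tau)\le i$ for all $y\in I$. Hence $J$ fails. ∎

### 4.3 Covering the closed pairs by tests

**Lemma 10.** *In expected time $\widetilde O(n/\varepsilon)$ we can build $\widetilde O(1)$ instances of Lemma 9, each with $M=\widetilde O(n/\varepsilon)$, and a rule that attaches to each $(x,s)\in\Omega$ at most one block of each instance. The rule does not depend on $\tau$ and takes time $\widetilde O(1)$ per pair. Call a pair **flagged** at $\tau$ if an attached block fails. W.h.p., for every $\tau\in T$:*

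*(a) At most $\varepsilon\mu$ closed pairs are not flagged.*

*(b) At most $256\ell^4\mu$ pairs are flagged.*

**Proof.** We choose a few window lengths, split each window into smoothed pieces, and attach one test to each piece.

*Window lengths.* For each $y'\le L$ that is a power of two or equals $L$, draw $\ell$ uniform elements of $[y']$. Let $Z$ be the resulting set, so $|Z|\le\ell^2$.

A closed pair with $\rho(y)\ge1/2$ has at least $y/2$ drops in $[y]$, and some $y'$ lies in $[y,2y)$. Each draw for this $y'$ is a drop with probability at least $1/4$. A union bound over $T\times\Omega$ shows that w.h.p. every closed pair has a drop in $Z$, for every $\tau\in T$. We assume this from now on.

*Smoothed pieces.* For integers $r,h\ge1$ and a multiset $X$, define
$$D_r(c)=\sum_{y=c}^{c+r-1}D(y),\qquad \Delta_{r,h}(c)=D_r(c)-D_r(c+h),\qquad P_X(c)=\sum_{y=c}^{c+r-1}|X\cap(y,y+h]|.$$
Then $\Delta_{r,h}(c)=P_A(c)-P_B(c+\tau)$, and neither $P_A$ nor $P_B$ depends on $\tau$.

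Fix $z\in Z$. If $z=1$, then $D(x)-D(x+z)=\Delta_{1,1}(x)$. Otherwise let $R$ be the largest power of two with $3R\le z+1$. With $r$ ranging over the powers of two in $[1,R/2]$, we have
$$D(x)-D(x+z)=\sum_r\frac{\Delta_{r,r}(x)}{2r}+\frac{\Delta_{R,R}(x)+\Delta_{R,\,z+1-2R}(x+R)}{R}+\sum_r\frac{\Delta_{r,r}(x+z+1-2r)}{2r}.\tag{1}$$
Indeed, the three parts telescope to

- $D(x)-D_R(x)/R$,
- $D_R(x)/R-D_R(x+z+1-R)/R$, and
- $D_R(x+z+1-R)/R-D(x+z)$.

Thus $D(x)-D(x+z)$ is a sum of at most $\ell$ terms $\Delta_{r,h}(x+o)$, each with a positive coefficient of at most $1/r$. Call $(z,o,r,h)$ a *piece*. There are at most $\ell^3$ pieces in total. Each satisfies $h\le\min\{4r,z\}$ and $0\le o\le z+1-r-h$. For $z\ge2$ we also have $z+1-r-h\ge r$, so the piece has room to slide inside its window.

*Attaching tests.* Put $\sigma=\varepsilon/(1024\ell^4)$. For a piece, write $\Delta=\Delta_{r,h}$, and let $\lambda$ be the largest power of two not exceeding $\max\{1,\sigma r\}$.

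If $\lambda=1$, let $U=\{o\}$. Otherwise $2\lambda\le r$, and we let $U$ be a set of $2\lambda$ consecutive integers in $[0,z+1-r-h]$ that contains $o$. In both cases $|U|\le r$ and $|U|-1\le2\sigma r$, and $x+U$ contains a block for every $x$.

For each piece and each power of two $\bar s\le m$, build an instance of Lemma 9 with this $\lambda$ and
$$v=\frac{r\bar s}{4\ell},\qquad p=\lfloor P_A/v\rfloor,\qquad q=\lceil P_B/v\rceil.$$
To every $(x,s)$ with $\bar s\le s<2\bar s$, attach the first block $J\subseteq x+U$ of this instance. Note that $rs/(8\ell)<v\le rs/(4\ell)$. Lemma 9 gives:

- **(F1)** If $J$ fails, then $\Delta(c)\ge v$ for some $c\in x+U$.
- **(F2)** If $\Delta(c)\ge2v$ for all $c\in x+U$, then $J$ fails.

*Size of the instances.* Each point of $X$ contributes to $P_X$ a trapezoid of height at most $r$, supported on fewer than $5r$ integers. So $P_A$ and $P_B$ have $O(n)$ linear segments and total variation at most $2nr$. Since $r/v\le4\ell$, the functions $p$ and $q$ have total variation $O(n\ell)$ and can be computed by a sweep.

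As $\lambda>\sigma r/2$, each trapezoid meets $O(1/\sigma)$ blocks. It adds $O(\ell)$ to the maximum of $p$ or $q$ on each of them. Hence $M=O(n\ell/\sigma)=\widetilde O(n/\varepsilon)$.

*Proof of (a).* Let $(x,s)$ be closed but not flagged, and let $z\in Z$ be a drop. By (1), some piece of $z$ has $\Delta(x+o)\ge rs/\ell\ge4v$. Its block does not fail. By (F2), $\Delta$ therefore varies by more than $2v>rs/(4\ell)$ on $x+U$.

We bound this variation by surpluses. For $k,k+1\in U$,
$$\Delta(x+k+1)-\Delta(x+k)=D(x+k+r)-D(x+k)+D(x+k+h)-D(x+k+r+h).$$
All four offsets from $x$ lie in $[0,z]$. The signs sum to zero, so we may subtract $D(x)$ from each of the four values. Since $D(x+z)<D(x)$, every $u\in[0,z]$ satisfies
$$|D(x+u)-D(x)|\le e_u(x)+e_{z-u}(x+u).$$
To see this, use the first term if $D(x+u)\le D(x)$, and the second otherwise.

The variation is thus at most
$$E(x)=\sum_{k,\,k+1\in U}\ \ \sum_{u=k,\ k+r,\ k+h,\ k+r+h}\big(e_u(x)+e_{z-u}(x+u)\big).$$
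This sum has at most $16\sigma r$ terms, and their offsets depend only on the piece. Lemma 8(3) gives $\sum_xE(x)\le256\sigma r\mu$.

Our pair satisfies $s<4\ell E(x)/r$. For a fixed piece, at most $1024\ell\sigma\mu$ pairs satisfy this inequality. Summing over the pieces gives $1024\ell^4\sigma\mu=\varepsilon\mu$.

*Proof of (b).* Suppose the block attached to $(x,s)$ for some piece fails. By (F1),
$$E'(x):=\sum_{u\in U+\{0,\dots,r-1\}}e_h(x+u)\ \ge\ v\ >\ \frac{rs}{8\ell}.$$
The sum has at most $2r$ terms, so $\sum_xE'(x)\le32r\mu$ by Lemma 8(3). Hence this piece flags at most $256\ell\mu$ pairs, and all pieces together flag at most $256\ell^4\mu$. ∎

### 4.4 Main theorem

**Theorem 11.** *There is a batch estimator for EMD on the line with expected running time $\widetilde O(n/\varepsilon^6+|T|/\varepsilon^5)$.*

**Proof.** Build the tests of Lemma 10. Independently, draw $N$ samples from $\Omega$ as in Section 2. Put $\Gamma=768\ell^4$ and $K=\lceil2\Gamma\delta/\omega\rceil=\widetilde O(1/\varepsilon^2)$.

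*Listing the flagged samples.* For each instance and each width $w$, form a list with one entry $(\lfloor c_J/w\rfloor,i_J)$ for every sample whose attached block $J$ has $w_J=w$ and $i_J\ge1$. Apply Lemma 5 to this list, the set $Y_w$, and the shifts $(\lfloor\tau/w\rfloor,0)$ for $\tau\in T$.

If some call returns $K+1$ entries for $\tau$, output $\delta$ for $\tau$. This is correct w.h.p. Indeed, if $f(\tau)\le\delta$, then Lemmas 8(2) and 10(b) bound the number of flagged pairs by $\Gamma\delta$, and Observation 6 bounds the number of flagged samples by $K$.

For every other $\tau$, we now know all flagged samples, and there are $\widetilde O(K)$ of them.

*Checking a sample.* Let $y_0=1$ and $y_{k+1}=\lceil(1+\varepsilon)y_k\rceil$. For each of the $O(\ell/\varepsilon)$ values $y_k\le L$, estimate $\rho(y_k)$ to within $\varepsilon/2$ from $O(\ell/\varepsilon^2)$ random offsets. *Accept* the sample if some estimate is at least $1/2-\varepsilon$.

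W.h.p. every accepted sample is nearly closed. Conversely, suppose $\rho(y)\ge1/2$ and $y_k\le y<y_{k+1}$. Then $y\le(1+\varepsilon)y_k$, so
$$\rho(y_k)\ge\frac{y/2-(y-y_k)}{y_k}\ge\frac12-\frac\varepsilon2.$$
Thus w.h.p. every closed, flagged sample is accepted.

*The estimate.* Output the minimum of $\delta$ and the total weight of the accepted samples.

By Lemmas 8(1) and 10(a), at least $(1-\varepsilon)\min\{f(\tau),\delta\}$ pairs are both closed and flagged. By Observation 6, the output is at least $\min\{f(\tau),\delta\}-2\varepsilon\delta$.

If $f(\tau)\le\delta$, then Lemma 8(2) and Observation 6 bound the output from above by $(1+16\varepsilon)f(\tau)+3\varepsilon\delta$. If $f(\tau)>\delta$, it suffices that the output is at most $\delta$. The error is therefore $O(\varepsilon\delta)$.

*Running time.* The $\widetilde O(1)$ calls to Lemma 5 take time $\widetilde O(\varepsilon^{-4}(n/\varepsilon^2+|T|))$. Each check takes time $\widetilde O(\varepsilon^{-3})$, and there are $\widetilde O(|T|/\varepsilon^2)$ checks. ∎

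Theorem 1 follows from Theorem 11 and Lemma 4 with $d=1$, after rescaling $\varepsilon$.

## 5 Conclusion and open problems

Both asymmetric EMD under translation on the line and the Chamfer distance under translation in fixed dimension have near-linear approximation schemes. Several questions remain.

- Can asymmetric EMD under translation in the plane be approximated in strongly subquadratic time? Lemma 8 relies on the order of the line, and our proof does not extend.
- Can weighted points be handled? The size bound in Lemma 10 uses that a nonzero surplus is at least one whole point.
- Can the algorithms be derandomized, and what is the right exponent of $1/\varepsilon$?

## A Deferred proofs

**Proof of Lemma 4.** Let $(\tau^*,\varphi^*)$ be an optimal solution, of cost $\mathrm{OPT}$.

*A rough estimate.* Fix $a\in A$ and let $T_0=\{b-a:b\in B\}$. The translation $\varphi^*(a)-a$ is within $\mathrm{OPT}$ of $\tau^*$. By the Lipschitz property, $\min_{T_0}f\le(m+1)\mathrm{OPT}$.

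We shrink $T_0$ as in quickselect. Pick a uniformly random remaining translation as the pivot, and evaluate it to obtain $\delta\in[f(\text{pivot}),1.1f(\text{pivot})]$. If $\delta=0$, return the pivot. Otherwise run the batch estimator with this $\delta$, and keep the translations whose estimate is at most $\delta/2$.

A kept translation has $f\le0.6\delta<f(\text{pivot})$. So the set at least halves in expectation, and w.h.p. the process ends within $O(\ell)$ rounds. A discarded translation has $f>0.4\delta$. In particular, if $\mathrm{OPT}=0$, we return an optimal solution. Otherwise, consider the round that discards the best element of $T_0$. It shows that the smallest $\delta$ seen, call it $\delta_0$, satisfies $\mathrm{OPT}\le\delta_0\le2.5(m+1)\mathrm{OPT}$.

*Refinement.* Try $\delta=\delta_0/2^k$ for $0\le k\le\log_2(3(m+1))$. One of these values satisfies $\mathrm{OPT}\le\delta<2\,\mathrm{OPT}$, and we analyze that value.

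By Markov's inequality, at least half of the points $a\in A$ satisfy $\|a+\tau^*-\varphi^*(a)\|\le2\delta/m$. Sample $\ell$ points of $A$. Let $T$ consist of the points of a grid of side $\varepsilon\delta/(m\sqrt d)$ that lie within $3\delta/m$ of $b-a$, for some sampled $a$ and some $b\in B$. Then $|T|=\widetilde O(n/\varepsilon^d)$. W.h.p. $T$ contains a translation within $\varepsilon\delta/m$ of $\tau^*$, whose cost is at most $\mathrm{OPT}+\varepsilon\delta$.

Run the batch estimator with threshold $2\delta$, and let $\tau$ have the smallest estimate. Then $\min\{f(\tau),2\delta\}\le\mathrm{OPT}+5\varepsilon\delta<2\delta$, so $f(\tau)\le(1+10\varepsilon)\mathrm{OPT}$. Evaluate the chosen translation for every $k$, and return the best solution. ∎

**Proof of Lemma 5.** Number the entries of $X$ from $1$, and let $H=8|Y|+8$. A *round of rate $2^{-j}$* selects each entry independently with probability $2^{-j}$. It also draws a vector $\theta$ uniformly from the unit cube and sets
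$$\chi(x)=\lfloor H\langle\theta,x\rangle\rfloor\bmod H,\qquad Y'=\{\chi(y),\ \chi(y)-1:y\in Y\}\subseteq\mathbb Z_H.$$
Call $x$ *visible* at $\tau$ if $\chi(x)+\chi(\tau)\notin Y'$.

We have $\chi(x+\tau)-\chi(x)-\chi(\tau)\in\{0,1\}$ modulo $H$. So only entries of $X_\tau$ can be visible. If $x\in X_\tau$ is not visible, then $\langle\theta,x+\tau-y\rangle$ is within $2/H$ of an integer for some $y\in Y$. Each of these inner products is uniform modulo $1$, because $x+\tau-y$ is a nonzero integer vector. Thus $x$ is visible with probability at least $1-4|Y|/H\ge1/2$.

One cyclic convolution of length $H$ gives, for every $\tau$, the sum of the indices of the selected visible entries. If this sum is the index of an entry, we test directly whether the entry belongs to $X_\tau$, and record it if so. A round takes time $\widetilde O(|X|+|Y|+|T|)$.

Suppose $X_\tau\neq\emptyset$, and consider the rate with $1/(4|X_\tau|)<2^{-j}\le1/(2|X_\tau|)$. With probability at least $1/(16|X_\tau|)$, a given entry of $X_\tau$ is visible and is the only selected entry of $X_\tau$. It is then recorded. These events are disjoint for different entries.

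As long as $k<\min\{K+1,|X_\tau|\}$ entries are known, a round therefore finds a new one with probability at least
$$\frac{|X_\tau|-k}{16|X_\tau|}\ge\frac1{16(K+1)}.$$
So $O(K^2\ell)$ rounds at each of the $O(\ell)$ rates suffice w.h.p. for all $\tau$. ∎

**Proof of Lemma 8.** Replacing $B$ by $B-\tau$, assume $\tau=0$. For $t\in\mathbb Z$, consider the bi-infinite binary word $g_t(x)=\mathbf 1[D(x)\ge t]$. A pair $(x,s)$ corresponds to the $1$ at position $x$ of $g_t$, where $t=D(x)-s+1$. Its drops correspond to the later $0$s of that word.

A *cut* splits a word into a prefix and a suffix, either of which may be empty. Its cost is the number of $1$s in the prefix plus the number of $0$s in the suffix. Let $\kappa(g)$ be the least cost of a cut of $g$.

*Step 1: $f(\tau)=\sum_t\kappa(g_t)$.* Write $N_X(x)=|X\cap(-\infty,x]|$. We use the standard fact that the cheapest bijection between two multisets $X,X'$ of equal size costs $\sum_x|N_X(x)-N_{X'}(x)|$.

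An injection that leaves $V\subseteq B$ unused thus costs at least
$$\sum_x|D(x)-N_V(x)|=\sum_t\sum_x\big|g_t(x)-\mathbf 1[N_V(x)\ge t]\big|\ge\sum_t\kappa(g_t),$$
since each word $\mathbf 1[N_V(x)\ge t]$ is nondecreasing and so defines a cut.

Conversely, take an optimal cut of every $g_t$. The function $D$ equals $0$ far to the left and $n-m$ far to the right. So the prefix is empty for $t\le0$, the suffix is empty for $t>n-m$, and for $t\in[n-m]$ the suffix starts at a finite position $y_t$. Let $V$ be the multiset of these $y_t$.

The triangle inequality gives $\sum_x|D(x)-N_V(x)|\le\sum_t\kappa(g_t)$. The left side is the cost of a bijection from the multiset union of $A$ and $V$ to $B$. Restricting it to $A$ gives an injection of no larger cost.

*Step 2: counting matched $1$s.* In a finite word $g$, call a $1$ *matched* if it begins a factor with at least as many $0$s as $1$s. We claim that exactly $\kappa(g)$ of the $1$s are matched.

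Let $W(y)$ be the number of $1$s minus the number of $0$s among the first $y$ letters. A $1$ is unmatched exactly when it is an upward step from a value to which $W$ never returns. There is one such step for each value from $\min W$ to $W(|g|)-1$, and there are no others. Hence the number of matched $1$s equals the number of $0$s plus $\min W$. This is $\kappa(g)$.

*Step 3: short factors suffice.* Let $\nu(g)$ count the $1$s that are matched by a factor of length at most $L$. We claim that
$$\nu(g)\ge\min\{\kappa(g),\delta\}.\tag{2}$$
If every matched $1$ is counted, this follows from Step 2. Otherwise, the shortest matching factor of some $1$ is longer than $L=8\delta$. This factor is balanced. Its nonempty proper prefixes have a majority of $1$s, so its nonempty proper suffixes have a majority of $0$s.

Split the factor into parts of length $2\delta$, except for a last part of length in $[2\delta,4\delta)$. There are two consecutive parts such that at least half of the left one is $1$s and at least half of the right one is $0$s. Any cut of their concatenation leaves the whole left part in the prefix or the whole right part in the suffix, so it costs at least $\delta$. The concatenation is shorter than $L$, and Step 2 gives $\nu(g)\ge\delta$.

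Each $g_t$ is constant on both tails, so $\kappa(g_t)$ equals the value of $\kappa$ on a sufficiently long finite factor. Thus (2) holds for $g_t$ too.

*Part 1.* By Step 1 and (2), $\mu=\sum_t\nu(g_t)\ge\sum_t\min\{\kappa(g_t),\delta\}\ge\min\{f(\tau),\delta\}$.

*Part 2.* Fix an optimal cut of $g_t$. Its cost pays for every $1$ in the prefix. In the suffix, repeatedly take the leftmost uncovered nearly closed $1$, and cover a factor that witnesses it. These factors are disjoint. In each of them, the ratio of $1$s to $0$s is at most $(1+4\varepsilon)/(1-4\varepsilon)\le1+16\varepsilon$. So $g_t$ has at most $(1+16\varepsilon)\kappa(g_t)$ nearly closed $1$s. Sum over $t$ and apply Step 1.

*Part 3.* The sum $\sum_xe_z(x)$ counts the pairs $(x,t)$ with $g_t(x)=1$ and $g_t(x+z)=0$. For fixed $t$, the corresponding position pairs $\{x,x+z\}$ are disjoint, and every cut pays for at least one position of each. So a factor $g$ of $g_t$ contains at most $\kappa(g)$ of them.

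Each position pair lies in a factor on an interval $[kL,(k+2)L)$. Such a factor $g$ has $\kappa(g)\le L=8\delta$, so $\kappa(g)\le8\nu(g)$ by (2). Every position lies in two of these factors. Hence level $t$ contributes at most $16\nu(g_t)$, and summing over $t$ gives $16\mu$. ∎
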